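\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\codim}{codim}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[tm]{Question}
\newtheorem{rem}[tm]{Remark}

\begin{document}

\title{Symplectic Excision and a Disc with Constrained Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groman showed that, under a rationality assumption, removing a properly embedded symplectic hypersurface destroys geometric boundedness. We give a simpler proof. In place of an open Gromov--Witten invariant, we use a single parametrized holomorphic disc whose center is required to lie on the hypersurface. No generic almost complex structures, orientations, toric disc counts or deformations at infinity are needed. With one extra parameter, the argument applies to every properly embedded submanifold that is not coisotropic.
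\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ and let $N\subset M$ be a closed subset. A complete metric on $M\setminus N$ puts $N$ infinitely far away. If the geometry is bounded, however, a holomorphic disc of given area can travel only a bounded distance. Discs that are forced to reach $N$ therefore obstruct bounded geometry on the complement. This obstruction was found by Groman~\cite{Groman}. Our aim is to produce the discs by simpler means.

\subsection{The results}

All almost complex structures are smooth and $\omega$-tame. Such a structure $J$ is \emph{geometrically bounded} if the metric $g_J$ obtained by symmetrizing $\omega(\cdot,J\cdot)$ is complete, has bounded sectional curvature and positive injectivity radius, and $|\omega|_{g_J}$ is bounded. The last condition is automatic for compatible $J$. A symplectic manifold is geometrically bounded if it carries such a structure. Submanifolds are nonempty and have no boundary.

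\begin{ques}
Which submanifolds can be removed from a geometrically bounded manifold without losing geometric boundedness?
\end{ques}

We say that $M$ has \emph{discrete periods} if $\omega(\pi_2(M))$ is a discrete subgroup of $\bR$.

\begin{tm}[Groman]\label{tm:main}
Suppose that $M$ is geometrically bounded and has discrete periods. Then the complement of a properly embedded symplectic submanifold $N\subset M$ of codimension two is never geometrically bounded.
\end{tm}

\begin{rem}
In \cite[Theorem~1.2]{Groman} the form $\omega$ is assumed rational and the spherical homology finitely generated. The periods then form a finitely generated subgroup of $\mathbb Q$, which is discrete. Thus Theorem~\ref{tm:main} contains that statement in full.
\end{rem}

Groman asks what happens for symplectic submanifolds of higher codimension \cite[Question~1.11]{Groman}. A small variation of our proof gives the answer.

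\begin{tm}\label{tm:general}
Theorem~\ref{tm:main} holds for every properly embedded submanifold $N\subset M$ that is not coisotropic.
\end{tm}

\begin{rem}
Coisotropic submanifolds must be excluded: a real hyperplane cuts $\bC^n$ into two copies of $\bC^n$. See~\cite{GV} for Lagrangian examples. It also matters that $N$ has no boundary, since removing a properly embedded ray does not change the symplectomorphism type~\cite{KT}.
\end{rem}

\subsection{The mechanism and earlier work}

The outline of the proof is Groman's. One takes a small Lagrangian torus $L$ linking $N$, sized so that its meridian disc has the least possible area. One shows that a holomorphic disc of this area joins $L$ to $N$ however the almost complex structure is modified. Confinement then gives a contradiction.

The main work is the existence of the disc. In \cite[Lemma~2.7]{Groman}, transversality for simple discs makes the unparametrized meridian discs into a closed $n$-manifold for generic $J$. The degree of its evaluation map to $L$ is shown to be the same for all geometrically bounded structures, using the zig-zag construction of~\cite{GromanFloer}. The degree is then obtained from the toric computations of \cite{CO,FOOO}, and an intersection number shows that the discs meet $N$.

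We replace these steps by writing the desired conclusion into the equation. We consider parametrized discs $u$ with $u(0)\in N$ and with $u(1)$ a fixed point of $L$. Such a disc cannot collapse to a constant, so the solutions form a compact set of \emph{maps}, with no quotient to take. An elementary parity argument then applies to any path of almost complex structures, generic or not, and we only need a path that is constant outside a compact set. At the start of the path there is one solution, as a power series shows. The remaining inputs are monotonicity, bubbling and the linear theory of $\bar\partial$, all of which the original proof also uses. No result of \cite{Groman} or \cite{GromanFloer} is used.

The individual devices are classical. The continuation method and inhomogeneous perturbations are due to Gromov~\cite{Gromov}. Lemma~\ref{lem:continuation} is a form of Smale's mod~$2$ degree~\cite{Smale}, proved by finite-dimensional reduction as in~\cite{CMS}. Constraints at marked points are used to fix parametrizations in, for example,~\cite{HV}. Trapping small discs in a Darboux chart by a Lelong-type inequality appears in \cite[Lemma~2.2]{CS}.

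\section{Proofs}

\subsection{Confinement and bubbling}

Let $D\subset\bC$ be the closed unit disc, with coordinate $\zeta=x+iy$. The area of a map $u$ is $A(u)=\int u^*\omega$. It is positive if $u$ is nonconstant and $J$-holomorphic. We use two standard facts.

\begin{itemize}
\item[(M)] \emph{Monotonicity} \cite[Proposition~4.3.1]{Sikorav}. If $J$ is geometrically bounded, there are $\rho,\hbar>0$ with the following property. A nonconstant connected $J$-holomorphic curve that maps properly into an open $g_J$-ball of radius $\rho$ and passes through its center has area at least $\hbar$. In $\bC^n$ one may take any $\rho$ and $\hbar=\pi\rho^2$ (Lelong's inequality).

\item[(B)] \emph{Bubbling} (\cite[Sections~4.2 and~4.6]{MS}, \cite{FZ}). Let $L$ be a closed Lagrangian and let $J_\nu\to J$ in $C^\infty_{\rm loc}$. Let $u_\nu\colon(D,\partial D)\to(M,L)$ be $J_\nu$-holomorphic discs of area $E$ with images in a fixed compact set. Then a subsequence converges in $C^\infty_{\rm loc}(D\setminus Z)$ to a $J$-holomorphic disc $u\colon (D,\partial D)\to(M,L)$, where $Z\subset D$ is finite. If $Z\neq\varnothing$, then $A(u)<E$. If $Z$ contains an interior point, there is a nonconstant $J$-holomorphic sphere of area at most $E$.
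\end{itemize}

The following is Sikorav's confinement argument~\cite{Sikorav}.

\begin{lm}[confinement]\label{lem:confinement}
Let $J$ be geometrically bounded on an open set $X\subset M$, let $K\subset X$ be compact, and let $E>0$. There is a compact set $K'\subset X$ such that, for every $J'$ on $M$ that equals $J$ on $K'\setminus K$, every $J'$-holomorphic disc of area at most $E$ with boundary in $K$ lies in $K'$.
\end{lm}

\begin{proof}
Choose an integer $k$ with $k\hbar>E$, and let $K'$ be the closed $2k\rho$-neighborhood of $K$ in $(X,g_J)$. It is compact by completeness. A disc that leaves $K'$ passes through points at distances $\rho,3\rho,\dots,(2k-1)\rho$ from $K$. The open $\rho$-balls about these points are disjoint and lie in $K'\setminus K$. By (M), the disc has area at least $k\hbar>E$.
\end{proof}

\subsection{A continuation principle}

\begin{lm}[continuation]\label{lem:continuation}
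Let $\cE\to\cB$ be a smooth Banach bundle whose smooth sections take a dense set of values in each fiber. Let $F_s$, $s\in[0,1]$, be a smooth family of sections whose linearizations at all zeros are Fredholm. Suppose that $\cM=\{(s,u)\mid F_s(u)=0\}$ is compact, that $F_0$ has exactly one zero $u_0$, and that $DF_0(u_0)$ is invertible. Then $F_1$ has a zero.
\end{lm}

\begin{proof}
Suppose not. By density and compactness, there are sections $\sigma_1,\dots,\sigma_k$ that span the cokernel of $DF_s(u)$ at every $(s,u)\in\cM$. By the implicit function theorem, the solutions of
\[
F_s(u)=c_1\sigma_1(u)+\dots+c_k\sigma_k(u),\qquad (s,u,c)\in[0,1)\times\cB\times\bR^k,
\]
in a small open neighborhood of $\cM\times\{0\}$ form a finite-dimensional manifold with boundary $\{s=0\}$. Let $Y$ be its component through $(0,u_0,0)$. Since $DF_0(u_0)$ is invertible, $\dim Y=k+1$, and the projection $c\colon Y\to\bR^k$ restricts to a local diffeomorphism on $\partial Y$ at this point. This point is the only zero of $c$ on $\partial Y$.

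Let $C\subset Y$ be a compact neighborhood of the compact set $c^{-1}(0)$. For small $v\in\bR^k$, the fiber $c^{-1}(v)$ avoids the frontier of $C$ in $Y$ and meets $C\cap\partial Y$ exactly once, transversally. By Sard's theorem we may take $v$ regular. Then $c^{-1}(v)\cap C$ is a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:main}}

Choose a Darboux chart centered on $N$ in which $N=\{z_1=0\}$. Multiplying $\omega$ by a suitable large constant and rescaling the chart, we may assume that
\[
\omega(\pi_2(M))\subset2\pi\bZ
\]
and that the chart contains the ball $B=\{|z|\le10n\}$. Put
\[
L=\{|z_1|=\dots=|z_n|=1\}\subset M\setminus N,\qquad e=(1,\dots,1)\in L.
\]
Every loop in $L$ bounds a disc in $B$ with area in $\pi\bZ$. Capping off with such a disc shows that \emph{every} disc in $M$ with boundary on $L$ has area in $\pi\bZ$.

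Fix a geometrically bounded structure $I$ on $M$.

\begin{lm}\label{lem:disc}
If $J_1$ equals $I$ outside a compact set, there is a $J_1$-holomorphic disc $u$ of area $\pi$ with $u(\partial D)\subset L$ and $u(0)\in N$.
\end{lm}

\begin{proof}
Tame complex structures on a symplectic vector space form a contractible set. So there is a smooth path $J_s$ ending at $J_1$, such that $J_0$ is standard on $B$ and every $J_s$ equals $I$ outside one compact set $Q\supset B$. Consider the Banach manifold
\[
\cB=\{u\in W^{1,4}(D,M)\mid u(\partial D)\subset L,\ u(0)\in N,\ u(1)=e,\ A(u)=\pi\},
\]
where the last condition just selects some connected components. Let $\cE_u=L^4(u^*TM)$ and
\[
F_s(u)=\partial_xu+J_s(u)\,\partial_yu.
\]
The zeros of $F_s$ are smooth $J_s$-holomorphic discs, and its linearizations there are Fredholm \cite[Section~3.1, Appendices~B and~C]{MS}. The sections $u\mapsto f\cdot(X\circ u)$, with $f\in C^\infty(D)$ and $X$ a vector field on $M$, span a dense subspace of each fiber. We check the three remaining hypotheses of Lemma~\ref{lem:continuation}.

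\smallskip
Step 1: \emph{Compactness.} Let $F_{s_\nu}(u_\nu)=0$ with $s_\nu\to s$. Lemma~\ref{lem:confinement}, applied to $I$ on $M$ with $K=Q$, keeps all $u_\nu$ in one compact set. Let $u$ and $Z$ be given by (B). No sphere has area in $(0,\pi]$, so $0\notin Z$ and $u(0)=\lim u_\nu(0)\in N$. Since $L\cap N=\varnothing$, the disc $u$ is nonconstant. Hence $A(u)\ge\pi$, which forces $Z=\varnothing$. Thus a subsequence converges in $\cB$.

\smallskip
Step 2: \emph{Uniqueness at $s=0$.} Let $F_0(u)=0$. If $u$ left $B$, it would pass through a point with $|z|=8n$. The ball of radius $2$ about that point lies in $B$ and misses $L$, so (M) would give $A(u)\ge4\pi$. Hence $u=(u^1,\dots,u^n)$ is a holomorphic map to $\bC^n$. Since $u(0)\in N$, we can write $u^1=\sum_{k\ge1}a_k\zeta^k$. Since $|u^1|=1$ on $\partial D$, we have $\sum|a_k|^2=1$. Therefore
\[
\pi=A(u)\ge A(u^1)=\pi\sum_{k\ge1}k|a_k|^2\ge\pi .
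\]
Equality means that $u^1=a_1\zeta$ and that the other components are constant. As $u(1)=e$, the only zero of $F_0$ is $u_0(\zeta)=(\zeta,1,\dots,1)$.

\smallskip
Step 3: \emph{Invertibility.} The operator $DF_0(u_0)$ is $\partial_x+i\partial_y$, acting on maps $\xi\colon D\to\bC^n$ with
\begin{equation}\label{eq:linear}
\xi^1/\zeta,\ \xi^2,\dots,\xi^n\in i\bR\ \text{ on }\partial D,\qquad \xi(1)=0,
\end{equation}
and $\xi^1(0)=0$. The boundary condition has Maslov index $2$, so on its own it gives Fredholm index $n+2$ by Riemann--Roch \cite[Theorem~C.1.10]{MS}. The conditions at $1$ and $0$ have codimensions $n$ and $2$, so the index is $0$. For $\xi$ in the kernel, the functions $\xi^1/\zeta,\xi^2,\dots,\xi^n$ are holomorphic on $D$ and imaginary on $\partial D$. They are therefore constant, and they vanish at $1$. So the kernel is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
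Suppose that $J$ is geometrically bounded on $M\setminus N$. Lemma~\ref{lem:confinement}, with $K=L$ and $E=\pi$, gives a compact set $K'\subset M\setminus N$. Choose $J_1$ on $M$ equal to $J$ on $K'$ and to $I$ outside a compact set. The disc of Lemma~\ref{lem:disc} lies in $K'$, yet its center lies on $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:general}}

In higher codimension one torus does not suffice, so we move it over a sphere.

\begin{proof}
On the open set where $N$ is not coisotropic, choose a point $p$ at which the rank of $\omega|_N$ is maximal, hence locally constant. The germ of a submanifold is determined up to symplectomorphism by the restriction of $\omega$ to it (the relative Darboux theorem \cite[Chapter~2]{AG}). Together with the Darboux theorem for closed forms of constant rank, this shows that $N$ is linear in some Darboux chart at $p$. The symplectic orthogonal of $T_pN$ is not isotropic, so it contains a symplectic plane, which we take as the $z_1$-axis. Write $z=(z_1,z')$. After rescaling as before and translating the coordinates,
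\[
N\cap B=\{z\in B\mid z_1=0,\ z'\in e'+V\}
\]
for a real subspace $V\subset\bC^{n-1}$. Let $V^\perp\subset\bC^{n-1}$ be its Euclidean complement, and put
\[
S=\{w\in\bR\times V^\perp\mid |w|^2=4nw_1\}.
\]
This is a sphere of dimension $\codim N-2$ through the origin, on which $w_1\geq0$ and $|w|\le4n$.

The tori $L+w$, $w\in S$, lie in $\{|z|\le5n\}$ and miss $N$. Indeed, suppose $z\in L$ and $z+w\in N$. Then $w_1=1$, so $|w'|^2=4n-1$. But $w'$ is the projection of $e'-z'$ to $V^\perp$, so $|w'|^2\le4(n-1)$.

We repeat the proof of Lemma~\ref{lem:disc} for pairs $(w,u)$ with
\[
w\in S,\qquad u(\partial D)\subset L+w,\qquad u(0)\in N,\qquad u(1)=e+w,\qquad A(u)=\pi.
\]
Cutting off linear Hamiltonians gives a smooth family of symplectomorphisms $\phi_w$, supported in $B$, that translate a neighborhood of $L$ by $w$. Passing to $\phi_w^{-1}\circ u$ fixes the boundary condition. Since $S$ is compact, the Fredholm setup and Step~1 carry over, with (B) applied to the structures $\phi_{w_\nu}^*J_{s_\nu}$.

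In Step~2 the disc stays in $B$ for the same reason as before. The area of each component lies in $\pi\bZ_{\geq0}$, and $u^1$ is nonconstant because $u^1(0)=0\ne1+w_1=u^1(1)$. So the other components are constant, equal to $e'+w'$. Now $u(0)\in N$ gives $w'\in V\cap V^\perp=0$, hence $w_1\in\{0,4n\}$. The maximum principle gives $w_1=|u^1(0)-w_1|\le1$. Thus $w=0$, and $u=u_0$ as before.

In Step~3 we have added $\dim S$ parameters and equally many constraints, so the index is still $0$. An element of the kernel has the form $(\dot w,\dot w+\xi)$, where $\dot w\in T_0S=0\times V^\perp$, the map $\xi$ is holomorphic and satisfies~\eqref{eq:linear}, and $\dot w+\xi(0)\in0\times V$. In particular $\xi^1(0)=0$, so $\xi=0$ as before, and then $\dot w=0$.

Thus every $J_1$ that equals $I$ outside a compact set admits a holomorphic disc of area $\pi$ with center on $N$ and boundary in the compact set $K=L+S\subset M\setminus N$. We conclude as in the proof of Theorem~\ref{tm:main}, using this $K$.
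\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} Arnold V.I., Givental A.B., Symplectic geometry, in Dynamical Systems~IV, \emph{Encyclopaedia Math. Sci.}, Vol.~4, Springer, Berlin, 1990, 1--136.

\bibitem{CS} Chekanov Yu., Schlenk F., Lagrangian product tori in tame symplectic manifolds, arXiv:1502.00180.

\bibitem{CO} Cho C.-H., Oh Y.-G., Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds, \emph{Asian J. Math.} \textbf{10} (2006), 773--814.

\bibitem{CMS} Cieliebak K., Mundet i Riera I., Salamon D.A., Equivariant moduli problems, branched manifolds, and the Euler class, \emph{Topology} \textbf{42} (2003), 641--700.

\bibitem{FZ} Frauenfelder U., Zehmisch K., Gromov compactness for holomorphic discs with totally real boundary conditions, \emph{J. Fixed Point Theory Appl.} \textbf{17} (2015), 521--540, arXiv:1403.6139.

\bibitem{FOOO} Fukaya K., Oh Y.-G., Ohta H., Ono K., Lagrangian Floer theory on compact toric manifolds.~I, \emph{Duke Math. J.} \textbf{151} (2010), 23--174.

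\bibitem{GromanFloer} Groman Y., Floer theory and reduced cohomology on open manifolds, \emph{Geom. Topol.} \textbf{27} (2023), 1273--1390, arXiv:1510.04265.

\bibitem{Groman} Groman Y., Symplectic excision and distance rigidity, \emph{SIGMA} \textbf{22} (2026), 066, 20~pages, arXiv:2602.08969.

\bibitem{GV} Groman Y., Varolgunes U., Locality of relative symplectic cohomology for complete embeddings, \emph{Compos. Math.} \textbf{159} (2023), 2551--2637.

\bibitem{Gromov} Gromov M., Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} \textbf{82} (1985), 307--347.

\bibitem{HV} Hofer H., Viterbo C., The Weinstein conjecture in the presence of holomorphic spheres, \emph{Comm. Pure Appl. Math.} \textbf{45} (1992), 583--622.

\bibitem{KT} Karshon Y., Tang X., Symplectic excision, arXiv:2101.03534.

\bibitem{MS} McDuff D., Salamon D., $J$-holomorphic curves and symplectic topology, 2nd ed., \emph{Amer. Math. Soc. Colloq. Publ.}, Vol.~52, American Mathematical Society, Providence, RI, 2012.

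\bibitem{Sikorav} Sikorav J.-C., Some properties of holomorphic curves in almost complex manifolds, in Holomorphic Curves in Symplectic Geometry, \emph{Progr. Math.}, Vol.~117, Birkh\"auser, Basel, 1994, 165--189.

\bibitem{Smale} Smale S., An infinite dimensional version of Sard's theorem, \emph{Amer. J. Math.} \textbf{87} (1965), 861--866.

\end{thebibliography}

\end{document}
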